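\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}
\usepackage[textwidth=13.6cm,textheight=22cm]{geometry}
\theoremstyle{definition}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{teointro}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{deff}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\UU{\mathcal{U}}
\def\TT{\mathcal{T}}
\def\pp{\mathfrak{p}}
\def\mm{\mathfrak{m}}
\def\jj{\mathfrak{j}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
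\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\Map}{Map}

\title{\bf A Frobenius Theorem for the Module of Unfoldings\\
and the Structure of Cohen--Macaulay Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a germ of singular holomorphic foliation, of any codimension, we attach the module $\UU$ of first order unfoldings that are trivial in codimension two. We prove that, under a depth condition, all these unfoldings can be integrated together: the foliation is the pull-back of another one whose normal module pulls back to $\UU$. Malgrange's singular Frobenius theorem is the case where $\UU$ is free. If $\UU$ has projective dimension one, the second foliation has free tangent sheaf.

In codimension one, this applies whenever the codimension two part of the singular scheme is Cohen--Macaulay and there is no embedded component of codimension three. On $\PP^n$ we obtain an intrinsic characterization of sufficiently transverse pull-backs of split foliations on weighted projective spaces. The weights and the splitting type are read from the graded Betti numbers of $\UU$, and the split foliation is unique. We deduce the structure of the corresponding irreducible components of the space of foliations, a formula for the number of isolated singularities, and a criterion for regularity.
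\end{abstract}

\section{Introduction}

A codimension one foliation on $\PP^n$ is given by a homogeneous polynomial 1-form $\omega$ whose zero set has codimension at least two and which satisfies $i_R\omega=0$ and $\omega\wedge d\omega=0$. Here $R$ is the radial vector field. We write $e$ for the total degree of $\omega$, so that the foliation has degree $e-2$. The main problem about the space of these forms is to describe its irreducible components.

The classical components follow a common pattern. The general member of a rational component \cite{gmln,cpv}, of a logarithmic component \cite{ca,cgm}, of a component of pull-backs from the plane \cite{clne}, or of a component with split tangent sheaf \cite{cp}, can be written as
\begin{equation}\label{pattern}
\omega=f^*\Omega,\qquad \Omega=i_{V_1}\cdots i_{V_{m-1}}\,dy_1\wedge\dots\wedge dy_m,
\end{equation}
where $f$ is a polynomial map to $\CC^m$ and the vector fields $V_i$ span an involutive module. For a logarithmic form $\prod f_j\sum\lambda_j\,df_j/f_j$, the $V_i$ are diagonal linear fields. J.~Gargiulo Acea, A.~Molinuevo, F.~Quallbrunn and S.~Velazquez \cite{gmqv} used this pattern to construct many more components.

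These works start from the pair $(\Omega,f)$. We consider the converse problem: to decide from the singularities of $\omega$ whether such a pair exists, and to construct it. Answers are known in some extreme cases. A germ singular only in codimension three or more has a holomorphic first integral, by B.~Malgrange \cite{m1,m2}. A germ with $d\omega(0)\neq0$ comes from dimension two, by I.~Kupka \cite{kupka}. A foliation on $\PP^n$ with a Kupka component that is a complete intersection is rational, by D.~Cerveau and A.~Lins Neto \cite{cln94}. Finally, the splitting of the tangent sheaf is detected by the Cohen--Macaulay property of the whole singular scheme \cite{gpc,cjv}. This last criterion excludes isolated singularities, and with them most rational and logarithmic foliations.

\[\mbox{\LARGE$\star$}\]

Our starting point is the work of A.~Molinuevo \cite{mol}, who brought T.~Suwa's theory of unfoldings \cite{suwa} to projective space in search of discrete invariants of foliations. It is based on the ideals
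\[
J(\omega)=\{i_v\omega:\ v\text{ a vector field}\}\ \subset\
I(\omega)=\{h:\ h\,d\omega=\omega\wedge\eta\text{ for some }\eta\}.
\]
The first defines the singular scheme, and $I(\omega)/J(\omega)$ classifies first order unfoldings. For generic rational and logarithmic foliations, $I(\omega)$ is generated by the coefficients of $\Omega$ composed with $f$, and the Hilbert polynomial of $I(\omega)/J(\omega)$ counts the isolated singularities. It is also pointed out in \cite{mol} that there is no general description of the components of the singular set other than the Kupka one.

We show that the generators of the ideal of unfoldings can be integrated to recover $\Omega$ and $f$. Let $J_2(\omega)$ be the intersection of the primary components of height two of $J(\omega)$. It equals $I(\omega)$ if the singularities of codimension two are generically of Kupka type, but we will not need this assumption for our first three theorems.

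\begin{teointro}\label{A}
Let $\omega$ be a germ of integrable holomorphic 1-form on $(\CC^n,0)$ with $\codim\Sing(\omega)\geq2$. Suppose that $\OO/J_2(\omega)$ is Cohen--Macaulay or zero, and that $J(\omega)$ has no embedded prime of height three. Let $m$ be the minimal number of generators of $J_2(\omega)$. Then, up to a unit, $\omega$ has the form \eqref{pattern} for a holomorphic map $f:(\CC^n,0)\to(\CC^m,0)$ and holomorphic vector fields $V_i$ that span an involutive module. The coefficients of $\Omega$, composed with $f$, generate $J_2(\omega)$.
\end{teointro}

The case $m=1$ is the theorem of \cite{m1}. For $m=2$, that is, when $J_2(\omega)$ is a complete intersection, $\omega$ is a pull-back from $(\CC^2,0)$. For every $m$, the components of the singular scheme of codimension at least three are the tangencies of $f$ with $\Omega$.

Theorem \ref{A} is a special case of our main result, which holds in every codimension and without any bound on the projective dimension. For a foliation $\FF$ with normal module $N_\FF$, let $\UU(\FF)$ be the module of meromorphic sections of $N_\FF$ that lie in $N_\FF$ outside a set of codimension three. In codimension one, $N_\FF=J(\omega)$ and $\UU(\FF)=J_2(\omega)$. See Theorem \ref{main} for the full statement.

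\begin{teointro}\label{B}
Let $\FF$ be a germ of holomorphic foliation of any codimension. Suppose that $\UU(\FF)$ has depth at least three along the support of $\UU(\FF)/N_\FF$. Then there are a holomorphic map $f$ and a foliation $\GG$ such that
\[
\FF=f^*\GG,\qquad \UU(\FF)=f^*N_\GG,\qquad \UU(\GG)=N_\GG,
\]
and $N_\GG$ has the same Betti numbers as $\UU(\FF)$.
\end{teointro}

If $\UU(\FF)$ is free, then $\GG$ is the foliation by points, and we recover the theorem of \cite{m2} for Pfaff systems singular in codimension three.

On projective space the construction is polynomial. We state the result here in codimension one; see Theorem \ref{proj} for arbitrary codimension. Let $S$ be the homogeneous coordinate ring of $\PP^n$.

\begin{teointro}\label{C}
Let $\omega$ define a codimension one foliation on $\PP^n$. Suppose that $J(\omega)$ has no embedded prime of height three and that $J_2(\omega)$ has a minimal resolution
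\begin{equation}\label{resol}
0\longrightarrow\bigoplus_{i=1}^{m-1}S(-b_i)\longrightarrow\bigoplus_{j=1}^mS(-a_j)\longrightarrow J_2(\omega)\longrightarrow0
\qquad\text{with all }a_j<e.
\end{equation}
Then $\omega=f^*\Omega$, where $\deg f_j=e-a_j$ and $\Omega$ is a split foliation on $\PP(e-a_1,\dots,e-a_m)$, generated by vector fields of degrees $b_i-e$. Conversely, every admissible pull-back of a split foliation on a weighted projective space satisfies these hypotheses.
\end{teointro}

Admissibility is a mild transversality condition (Definition \ref{adm}). The map $f$ that we construct is admissible, and with this requirement $\Omega$ is unique up to automorphism. The target may have larger dimension than $\PP^n$.

As an application, we describe the space of foliations near these forms. See Theorem \ref{smooth} and Corollary \ref{components}, which again hold in every codimension.

\begin{teointro}\label{D}
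The foliations that satisfy the hypotheses of Theorem \ref{C} and $\codim\Sing(d\omega)\geq3$ form an open set. The morphism of schemes $(\Omega,f)\mapsto f^*\Omega$ is smooth at the pairs that Theorem \ref{C} attaches to them. Every irreducible component that meets this open set is the closure of the pull-backs of a canonically determined component of split foliations on a weighted projective space.
\end{teointro}

The closest earlier result is the main theorem of \cite{gmqv}. It concerns first order deformations of a given generic pull-back of codimension one, when the splitting is non-positive and the target has dimension at most $n-2$.

Finally, we extend the formula of \cite{csv} and the regularity criterion of \cite{mol} from rational and logarithmic foliations to the whole class. See Theorems \ref{count} and \ref{regular}.

\begin{teointro}\label{E}
Let $\omega$ be as in Theorem \ref{C}. If its singular scheme in $\PP^n$ is the disjoint union of the codimension two part and a finite scheme, then the length of the latter is the coefficient of $H^n$ in
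\[
(1-H)^{n+1}\ \frac{\prod_i\big(1+(b_i-e)H\big)}{\prod_j\big(1+(a_j-e)H\big)}.
\]
If $\codim\Sing(d\omega)\geq3$, then $\omega$ is regular in the sense of Camacho and Lins Neto if and only if its first order unfoldings are trivial, if and only if its tangent sheaf splits.
\end{teointro}

The depth condition is a hypothesis throughout, and we make no claim about foliations that fail it. A sufficient condition for the Kupka scheme of a foliation on $\PP^3$ to be arithmetically Cohen--Macaulay is stated in \cite{cmq}; we do not use it.

Our proof keeps the plan of \cite{m1,m2}: a division lemma of de Rham--Saito type \cite{saito}, the Godbillon--Vey algorithm, and estimates on privileged neighborhoods. The new point is to run the algorithm with coefficients in the non-free module $\UU(\FF)$, letting a presentation of that module evolve together with the foliation. We encode its relations by odd variables, as in the Chevalley--Eilenberg complex of a Lie algebroid. Related structures appear in the derived foliations of B.~To\"en and G.~Vezzosi \cite{tv}, who deduce analytic integrability from Malgrange's theorem in the transversally smooth and rigid case. The flatness argument of Section \ref{sec-def} follows ideas of \cite{cp} and \cite{ell}.

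\section{Preliminaries}

In this section we define the module of unfoldings and the kind of pull-back that we are going to construct. We use \cite{eis} as a general reference for commutative algebra.

\subsection{Foliations and their module of unfoldings}

We treat two cases at once. In the \emph{analytic case}, $\OO=\CC\{x_1,\dots,x_n\}$. In the \emph{graded case}, $\OO$ is a polynomial ring whose variables have positive degrees, and all modules and maps are graded; $dx_i$ has the degree of $x_i$, and $\partial/\partial x_i$ the opposite degree. We write $\mm$ for the ideal of the origin and $T$ for the module of vector fields.

A \emph{foliation} $\FF$ of codimension $q$ is a submodule $T_\FF\subset T$, closed under the Lie bracket, such that $N_\FF=T/T_\FF$ is torsion free of rank $q$. It is the kernel of a $q$-form $\omega$, unique up to a unit, whose zero set $\Sing(\FF)$ has codimension at least two. This set is the locus where $N_\FF$ is not free. We say that $\FF$ is \emph{free} if $T_\FF$ is a free module.

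\begin{deff}
The \emph{module of unfoldings} of $\FF$ is
\[
\UU(\FF)=\bigcap_{\hgt\pp\leq2}(N_\FF)_\pp\ \subset\ N_\FF\otimes\operatorname{Frac}(\OO).
\]
We write $Z(\FF)\subset\Spec\OO$ for the support of $\UU(\FF)/N_\FF$.
\end{deff}

The module $\UU(\FF)$ lies between $N_\FF$ and its double dual, so it is finitely generated. By construction $\codim Z(\FF)\geq3$. For $q=1$, contraction with $\omega$ identifies $N_\FF$ with $J(\omega)$ and $\UU(\FF)$ with $J_2(\omega)$. The next lemma explains the name.

\begin{lemma}\label{IJ2}
If $q=1$, then $J_2(\omega)\subset I(\omega)$. Equality holds if $\{\omega=d\omega=0\}$ has codimension at least three.
\end{lemma}

\begin{proof}
Contracting $\omega\wedge d\omega=0$ with vector fields gives $J(\omega)\subset I(\omega)$. Hence, for $h\in J_2(\omega)$, the class of $h\,d\omega$ in $\Omega^2/\omega\wedge\Omega^1$ is supported in codimension at least three. The Koszul complex $0\to\OO\to\Omega^1\to\Omega^2$ is exact, so this quotient has projective dimension at most two and no associated prime of height at least three. Thus the class is zero and $h\in I(\omega)$.

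Conversely, let $h\,d\omega=\omega\wedge\eta$. Then $h\in J(\omega)_\pp$ at every prime where $\omega$ or $d\omega$ does not vanish. Under our assumption this includes all primes of height at most two.
\end{proof}

\begin{deff}\label{defCM}
We say that $\FF$ \emph{satisfies} (D) if $\depth\UU(\FF)_\pp\geq3$ for every $\pp\in Z(\FF)$. We say that $\FF$ is \emph{Cohen--Macaulay} if $\UU(\FF)$ has projective dimension at most one and is free at every $\pp\in Z(\FF)$ of height three.
\end{deff}

By the Auslander--Buchsbaum formula, a Cohen--Macaulay foliation satisfies (D). For $q=1$, the primes of height three in $Z(\FF)$ are the associated primes of height three of $\OO/J(\omega)$, and $J_2(\omega)$ is free at such a prime exactly when the prime is not embedded. So in codimension one, being Cohen--Macaulay is precisely the hypothesis of Theorem \ref{A}.

Call a finitely generated module $P$ \emph{saturated} if it is torsion free and $P=\bigcap_{\hgt\pp\leq2}P_\pp$. The module $\UU(\FF)$ is saturated.

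\begin{lemma}\label{sat}
\begin{enumerate}
\item[(a)] A module $P$ is saturated if and only if $\codim\Ext^1(P,\OO)\geq2$ and $\codim\Ext^i(P,\OO)\geq i+2$ for $i\geq2$.
\item[(b)] Let $\widetilde\OO$ be obtained from $\OO$ by adding a variable $t$, and let $\widetilde P$ be a finitely generated $\widetilde\OO$-module on which $t$ is a nonzerodivisor. If $P=\widetilde P/t\widetilde P$ is saturated, then so is $\widetilde P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A torsion free module $P$ is saturated when $P^{**}/P$ has no associated prime of height at least three. So saturation means that $\depth P_\pp\geq1$ for $\pp\neq0$ and $\depth P_\pp\geq2$ for $\hgt\pp\geq3$. Now (a) follows from the formula $\depth P_\pp=\hgt\pp-\max\{i:\Ext^i(P,\OO)_\pp\neq0\}$.

For (b), the reduction modulo $t$ of $\Ext^i(\widetilde P,\widetilde\OO)$ injects into $\Ext^i_\OO(P,\OO)$. Hence the codimension of the first module is at least that of the second, and we apply (a).
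\end{proof}

\subsection{Models}

Let $\GG$ be a foliation of codimension $q$ on $(\CC^m,0)$, with defining form $\Omega$, and let $f:(\CC^n,0)\to(\CC^m,0)$. The differential of $f$ induces a map
\begin{equation}\label{dfbar}
T\longrightarrow f^*N_\GG=\OO\otimes N_\GG .
\end{equation}
The support of its cokernel is the \emph{tangency locus} of $f$.

\begin{deff}\label{adm}
The pair $(\GG,f)$ is a \emph{model} of $\FF$ if the map \eqref{dfbar} has kernel $T_\FF$ and extends to an isomorphism $\UU(\FF)\simeq f^*N_\GG$. A model is \emph{free} if $\GG$ is free. It is \emph{minimal} if $m$ is the minimal number of generators of $\UU(\FF)$.

If $\GG$ is free, we call $f$ \emph{admissible} if $f^{-1}(\Sing\GG)$ has codimension at least two, the tangency locus has codimension at least three, and their intersection has codimension at least four.
\end{deff}

For a model, the tangency locus is $Z(\FF)$.

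\begin{prop}\label{models}
\begin{enumerate}
\item[(a)] If $(\GG,f)$ is a model of $\FF$, then $\omega=f^*\Omega$ up to a unit.
\item[(b)] Let $\GG$ be free. Then $f$ is admissible if and only if $(\GG,f)$ is a model of a Cohen--Macaulay foliation.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $x$ outside a set of codimension two, $f^*N_\GG$ is free of rank $q$ at $x$ and \eqref{dfbar} is onto. Then $\GG$ is regular at $f(x)$ and $f$ is transverse to it. So $f^*\Omega$ defines $\FF$ and has no divisorial zeros.

(b) Let $V$ be the matrix of a basis of $T_\GG$. Then $f^*N_\GG=\coker(V\circ f)$, and $V\circ f$ drops rank exactly on $f^{-1}(\Sing\GG)$. If $f$ is admissible, this cokernel has projective dimension at most one and is saturated, by Lemma \ref{sat}. The kernel of \eqref{dfbar} is then a foliation $\FF$, since involutivity can be checked at general points. The second condition in the definition gives $f^*N_\GG=\UU(\FF)$, and the third gives freeness at the primes of height three of $Z(\FF)$. Conversely, for a model, $f^{-1}(\Sing\GG)$ is the non-free locus of the torsion free module $\UU(\FF)$, and the three conditions follow from Definition \ref{defCM}.
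\end{proof}

\begin{ex}\label{exlog}
Let $\Omega=y_1\cdots y_m\sum\lambda_j\,dy_j/y_j$ with all $\lambda_j\neq0$. It defines a free foliation, spanned by diagonal fields. Let $f_1,\dots,f_m$ define a simple normal crossing divisor on $\PP^n$, $n\geq3$, with $\sum\lambda_j\deg f_j=0$. At a point of the divisor, $df$ is onto the directions of the coordinates $y_j$ that vanish, and the diagonal fields span the other directions. So the tangency locus misses the divisor in $\PP^n$, and is therefore finite. Hence $f$ is admissible. Thus generic rational and logarithmic foliations are Cohen--Macaulay.
\end{ex}

\section{Integration of unfoldings}\label{sec-int}

In this section we prove Theorems \ref{A} and \ref{B}. We fix a foliation $\FF$ that satisfies (D), and abbreviate $N=N_\FF$, $\UU=\UU(\FF)$ and $Z=Z(\FF)$. We put $U=\Spec\OO\setminus Z$. By the cohomological characterization of depth,
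\begin{equation}\label{vanish}
H^0(U,\UU)=\UU,\qquad H^1(U,\UU)=0.
\end{equation}

\subsection{The integrability equation}\label{sec-eq}

Choose a minimal presentation $\OO^r\xrightarrow{M}\OO^m\to\UU\to0$. Lift the map $T\to\UU$ to $\varphi:T\to\OO^m$, which we view as a column of $m$ differential 1-forms. Let $\Lambda$ be the exterior algebra over $\OO$ on $dx_1,\dots,dx_n$ and new generators $\zeta_1,\dots,\zeta_r$. We extend $d$ to $\Lambda$ by $d\zeta_i=0$ and put
\[
\alpha=\varphi+M\zeta\ \in(\Lambda^1)^m .
\]
Thus $\alpha$ is a map $T\oplus\OO^r\to\OO^m$ with cokernel $\UU/N$. In particular, at every $\pp\in U$ the entries $\alpha_1,\dots,\alpha_m$ are part of a basis of $\Lambda^1_\pp$.

Let $P_k$ be the space of forms of degree $k$, in the ordinary sense, in variables $y_1,\dots,y_m$. The operator $\delta=\sum_j\alpha_j\,\partial/\partial y_j$ defines, for each $k\geq0$, a complex
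\begin{equation}\label{koszul}
\UU\otimes P_{k+2}\xrightarrow{\ \delta\ }\UU\otimes P_{k+1}\otimes\Lambda^1\xrightarrow{\ \delta\ }\UU\otimes P_k\otimes\Lambda^2\xrightarrow{\ \delta\ }\UU\otimes P_{k-1}\otimes\Lambda^3 .
\end{equation}
We denote its terms by $C^0,\dots,C^3$.

\begin{lemma}[Division]\label{division}
The complex \eqref{koszul} is exact at $C^1$. It is exact at $C^2$ if $k\geq1$. An element of $\UU\otimes\Lambda^2$ has the form $\sum\sigma_j\wedge\alpha_j$, with $\sigma_j\in\UU\otimes\Lambda^1$, as soon as it has this form at every $\pp\in U$.
\end{lemma}

\begin{proof}
At $\pp\in U$, complete the $\alpha_j$ to a basis of $\Lambda^1_\pp$. Writing $\alpha_j=dy_j$ turns $\delta$ into the de Rham differential in $y$, with coefficients in $\UU_\pp$ tensored with the exterior algebra on the other basis elements. By the polynomial Poincar\'e lemma, the only homology occurs in the terms with $P_0$.

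So on $U$ we have an exact sequence of sheaves $0\to C^0\to C^1\to B\to0$, where $B\subset C^2$ is the image of $\delta$. If $k\geq1$, then $B$ is also the kernel of $\delta$. Each $C^i$ is a direct sum of copies of $\UU$. Hence \eqref{vanish} gives an exact sequence of modules $0\to C^0\to C^1\to H^0(U,B)\to0$, with $H^0(U,B)\subset C^2$. This proves all three assertions.
\end{proof}

\begin{lemma}\label{integr}
There are an $m\times m$ matrix $\Theta$ with entries in $\Lambda^1$ and a column $c\in(\Lambda^2)^r$ such that
\begin{equation}\label{GV}
d\alpha=\Theta\wedge\alpha-Mc .
\end{equation}
Conversely, if any $\alpha=\varphi+M\zeta$ satisfies such an equation, then the kernel of $\varphi:T\to\coker M$ is closed under the Lie bracket.
\end{lemma}

\begin{proof}
Let $\xi=(v,u)$ and $\xi'=(v',u')$ lie in the kernel of $\alpha$, so that $\varphi(v)=-Mu$ and $\varphi(v')=-Mu'$. Since $d\alpha=d\varphi+dM\wedge\zeta$,
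\begin{equation}\label{bracket}
\begin{aligned}
d\alpha(\xi,\xi')&=v(\varphi(v'))-v'(\varphi(v))-\varphi([v,v'])+v(M)u'-v'(M)u\\
&=-\varphi([v,v'])-M\big(v(u')-v'(u)\big).
\end{aligned}
\end{equation}
This proves the converse. It also shows that the class of $d\alpha$ in $\UU\otimes\Lambda^2$ vanishes on $\ker\alpha$. At $\pp\in U$ this means that the class has the form $\sum\sigma_j\wedge\alpha_j$. By Lemma \ref{division} it has this form globally, and lifting to $\OO^m\otimes\Lambda^2$ gives \eqref{GV}.
\end{proof}

\subsection{Unfoldings with one parameter}

Fix a vector $h$ of the standard basis of $\OO^m$. In the analytic case let $\widetilde\OO=\OO\{t\}$. In the graded case we assume that $h$ has negative degree $-w$, and we let $\widetilde\OO=\OO[t]$ with $\deg t=w$. The operator $d$ still acts only on the variables $x$.

\begin{prop}\label{onestep}
There are $\alpha(t)=\varphi(t)+M(t)\zeta$, $\Theta(t)$ and $c(t)$, with coefficients in $\widetilde\OO$ and with $\alpha(0)=\alpha$, such that
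\begin{equation}\label{system}
d\alpha(t)=\Theta(t)\wedge\alpha(t)-M(t)c(t),\qquad \partial_t\alpha(t)=-\Theta(t)h .
\end{equation}
Moreover, $t$ is a nonzerodivisor on $\coker M(t)$.
\end{prop}

\begin{proof}
Write $\alpha^{(k)}$ and $u^{(k)}=(\Theta^{(k)},c^{(k)})$ for the coefficients of $t^k$. Put $L(\alpha)(\Theta,c)=\Theta\wedge\alpha-Mc$, an expression which is bilinear over $\OO$. Then \eqref{system} reads
\begin{equation}\label{recur}
L(\alpha^{(0)})u^{(k)}=\varepsilon_k:=d\alpha^{(k)}-\sum_{i=1}^kL(\alpha^{(i)})u^{(k-i)},
\qquad (k+1)\alpha^{(k+1)}=-\Theta^{(k)}h .
\end{equation}
Lemma \ref{integr} provides $u^{(0)}$. Let $k\geq1$, and suppose that $u^{(0)},\dots,u^{(k-1)}$ are any solutions of the earlier equations. They determine $\alpha^{(1)},\dots,\alpha^{(k)}$. In Steps 1 and 2 we show that $\varepsilon_k$ lies in the image of $L(\alpha^{(0)})$.

In these two steps $\alpha$, $M$, $\Theta$, $c$ denote the polynomials in $t$ constructed so far. They satisfy the second equation in \eqref{system} exactly, and the first one modulo $t^k$. We fix $\pp\in U$ and work over $B=\OO_\pp[[t]]$, where the entries of $\alpha$ are still part of a basis.

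\medskip
\noindent\emph{Step 1: if $s\in B^m$ and $t^{k-1}s\in\im M+t^kB^m$, then $s\in\im M+tB^m$.}

Choose $\xi=(v,u)$ over $B$ with $\alpha(\xi)=h$. Let $\xi_i$ be the vector dual to $\zeta_i$, so that $\alpha(\xi_i)=M_i$ is the $i$-th column of $M$. Evaluating the first equation of \eqref{system} on $(\xi,\xi_i)$ gives
\[
v(M_i)\equiv\Theta(\xi)M_i-\Theta(\xi_i)h\pmod{\im M+t^kB^m}.
\]
The second equation gives $\partial_tM_i=-\Theta(\xi_i)h$. So the operator $\nabla=\partial_t-v+\Theta(\xi)$ on $B^m$ sends each $M_i$ into $\im M+t^kB^m$. By the Leibniz rule,
\[
\nabla(\im M+t^jB^m)\subset\im M+t^{j-1}B^m\qquad(1\leq j\leq k).
\]
Since $\nabla^{k-1}(t^{k-1}s)\equiv(k-1)!\,s$ modulo $t$, the claim follows.

\medskip
\noindent\emph{Step 2: the obstruction vanishes.}

Consider the odd derivation $Q=d+\sum c_i\,\partial/\partial\zeta_i$. Then $Q\alpha=d\alpha+Mc$, and therefore
\begin{equation}\label{defect}
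Q\alpha-\Theta\wedge\alpha\equiv t^k\varepsilon_k\pmod{t^{k+1}}.
\end{equation}
Put $\Xi=Q\Theta-\Theta\wedge\Theta$. Differentiating \eqref{defect} in $t$ and using $\partial_t\alpha=-\Theta h$, we get
\begin{equation}\label{curv1}
k\,t^{k-1}\varepsilon_k\equiv-\Xi h+M\,\partial_tc-\partial_t\Theta\wedge\alpha\pmod{t^k}.
\end{equation}
The derivation $Q^2$ kills the functions and the $dx_i$, and sends $\zeta$ to $Qc$. So $Q^2\alpha=M\,Qc$, and applying $Q$ to \eqref{defect} gives
\begin{equation}\label{curv2}
\Xi\wedge\alpha\equiv M\,Qc\pmod{t^k}.
\end{equation}

Let $\UU_k=B^m/(\im M+t^kB^m)$. Complete the $\alpha_j$ to a basis of $\Lambda^1\otimes B$, and let $W$ be the second exterior power of the span of the other basis elements. It is a free $B$-module, equal to the quotient of $\Lambda^2\otimes B$ by the multiples of the $\alpha_j$. If $\Xi_j$ are the columns of $\Xi$, then \eqref{curv2} says that $\sum\Xi_j\wedge\alpha_j=0$ in $\UU_k\otimes\Lambda^3$. The component of this identity along $W\wedge\alpha_j$ shows that each $\Xi_j$ vanishes in $\UU_k\otimes W$. By \eqref{curv1}, so does $t^{k-1}\varepsilon_k$. By Step 1, applied to each coordinate in $W$, the class of $\varepsilon_k$ vanishes in $\UU_\pp\otimes W/tW$.

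This holds for every $\pp\in U$. By Lemma \ref{division}, the class of $\varepsilon_k$ in $\UU\otimes\Lambda^2$ has the form $\sum\sigma_j\wedge\alpha_j^{(0)}$. Equivalently, $\varepsilon_k$ lies in the image of $L(\alpha^{(0)})$.

So the recursion \eqref{recur} can always be continued, whatever choices are made. In the graded case we choose homogeneous solutions. Their degrees decrease by $w$ at each step, so the resulting series are polynomials.

\medskip
\noindent\emph{Step 3: convergence in the analytic case.}

For a polyradius $\rho$ put $|\sum g_\nu x^\nu|_\rho=\sum|g_\nu|\rho^\nu$. For a vector, add the norms of its entries. We use the theorem on privileged neighborhoods in the following form \cite[\S1]{m1}. For an $\OO$-linear map $L$ between free modules of finite rank, there are a $\CC$-linear map $\lambda$ with $L\lambda L=L$ and arbitrarily small polyradii $\rho$, each with a constant $C$, such that
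\[
|\lambda g|_{s\rho}\leq C|g|_{s\rho}\qquad\text{for all }g\text{ and all }s\in[1/2,1].
\]
We apply it to $L(\alpha^{(0)})$, with $\rho$ so small that $|\alpha^{(0)}|_\rho<\infty$, and we take $u^{(k)}=\lambda\varepsilon_k$ for all $k\geq0$.

Define $\|g\|_k=\sup_{1/2\leq s<1}(1-s)^k|g|_{s\rho}$. Then $\|gg'\|_{k+l}\leq\|g\|_k\|g'\|_l$. For $s<s'$ we have $|\partial g/\partial x_i|_{s\rho}\leq|g|_{s'\rho}/((s'-s)\rho_i)$. Taking $s'=s+(1-s)/(k+2)$ gives
\[
\|\partial g/\partial x_i\|_{k+1}\leq 3(k+2)\rho_i^{-1}\|g\|_k .
\]
Put $\mu_k=\|\alpha^{(k)}\|_k$ and $\nu_k=\|u^{(k)}\|_{k+1}$. By \eqref{recur} there is a constant $C_1$, independent of $k$, such that
\[
(k+1)\mu_{k+1}\leq C_1\nu_k,\qquad \nu_k\leq C_1\Big((k+2)\mu_k+\sum_{i=1}^k\mu_i\nu_{k-i}\Big).
\]
Hence $\nu_k\leq C_2\big(\nu_{k-1}+\sum_{i+j=k-1}\nu_i\nu_j\big)$ for $k\geq1$. So $\sum\nu_kt^k$ is majorized by the solution of $Y=\nu_0+C_2t(Y+Y^2)$, which is holomorphic near $t=0$. Since $|g|_{\rho/2}\leq2^k\|g\|_k$, the series $\alpha(t)$, $\Theta(t)$ and $c(t)$ converge.

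\medskip
\noindent\emph{Step 4: flatness.}

Let $\widetilde\UU=\coker M(t)$. For each $j$, multiplication by $t^j$ gives a surjection $\UU\to t^j\widetilde\UU/t^{j+1}\widetilde\UU$. By Step 1 with $\pp=0$, it is generically injective. As $\UU$ is torsion free, it is an isomorphism. Since $\bigcap_jt^j\widetilde\UU=0$, it follows that $t$ is a nonzerodivisor on $\widetilde\UU$.
\end{proof}

\subsection{The Frobenius theorem}

We need the following standard fact. If an involutive module of vector fields $\TT$ contains a field $v$ with $v(0)\neq0$, then $\TT$ is a product. More precisely, there are coordinates with $v=\partial/\partial z$, and $\TT$ is generated by $v$ and by fields that do not involve $z$. Indeed, the submodule of fields that kill $z$ is stable under $\partial/\partial z$, so a system of generators satisfies a linear differential equation in $z$. In the graded case, a homogeneous $v$ with $v(0)\neq0$ has negative degree. It is therefore locally nilpotent, and $v(z)=1$ for a suitably scaled variable $z$. Then $\OO=(\ker v)[z]$ with $\ker v\simeq\OO/(z)$, and the same conclusion holds with homogeneous polynomial coordinates.

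\begin{teo}\label{main}
Let $\FF$ be a foliation that satisfies (D). In the graded case, assume also that $\UU(\FF)$ is generated in negative degrees. Then $\FF$ has a minimal model $(\GG,f)$ such that $\UU(\GG)=N_\GG$, and such that $N_\GG$ has the same Betti numbers as $\UU(\FF)$, graded ones in the graded case. If $\FF$ is Cohen--Macaulay, then $\GG$ is free and $f$ is admissible.
\end{teo}

\begin{proof}
Suppose that $\UU\neq N$. Choose a basis vector $h$ whose class is a minimal generator of $\UU/N$, and apply Proposition \ref{onestep}. Put
\[
\widetilde\alpha=\alpha(t)+h\,dt,\qquad\widetilde\UU=\coker M(t).
\]
If $\widetilde d$ is the differential in $(x,t)$, then \eqref{system} gives
\[
\widetilde d\,\widetilde\alpha=d\alpha(t)+dt\wedge\partial_t\alpha(t)=\Theta(t)\wedge\widetilde\alpha-M(t)c(t).
\]
By Lemma \ref{integr}, the map $\varphi(t)+h\,dt$ from vector fields in $(x,t)$ to $\widetilde\UU$ has an involutive kernel. Since $t$ is a nonzerodivisor on $\widetilde\UU$, this module has the same Betti numbers and the same rank as $\UU$. It is saturated by Lemma \ref{sat}. So the kernel is a foliation $\widetilde\FF$ of codimension $q$, with $N_{\widetilde\FF}\subset\widetilde\UU$.

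We claim that $\widetilde\FF$ satisfies (D). The set $Z$ is defined by the ideal $\mathfrak a$ of $m\times m$ minors of $\alpha$. Likewise, the support of $\widetilde\UU/N_{\widetilde\FF}$ is defined by the ideal $\widetilde{\mathfrak a}$ of minors of $\widetilde\alpha$, whose image in $\OO$ contains $\mathfrak a$. By (D), the ideal $\mathfrak a$ contains a $\UU$-regular sequence of length three. Lift it to $g_1,g_2,g_3\in\widetilde{\mathfrak a}$. Then $t,g_1,g_2,g_3$ is $\widetilde\UU$-regular, and hence so is $g_1,g_2,g_3$. Thus $\widetilde\UU$ has depth at least three at every prime containing $\widetilde{\mathfrak a}$. Such primes have height at least three, so $\widetilde\UU=\UU(\widetilde\FF)$, and the claim follows.

The reduction modulo $t$ of $\widetilde\UU/N_{\widetilde\FF}$ is $\UU/(N+\OO h)$, so this module needs one generator less than $\UU/N$. We repeat the construction. After $s\leq m$ steps we reach a foliation $\FF'$ on $(\CC^{n+s},0)$ with the following properties. The module $N_{\FF'}$ is saturated and has the Betti numbers of $\UU$. Its restriction to $\CC^n$ is $\UU$, compatibly with the map from $T$.

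Now $N_{\FF'}$ is generated by $m$ elements. If $n+s>m$, then $T_{\FF'}$ contains a field that does not vanish at the origin, so $\FF'$ is a product. Splitting off $n+s-m$ factors, we get a submersion $\pi$ onto $(\CC^m,0)$ and a foliation $\GG$ with $\FF'=\pi^*\GG$ and $N_{\FF'}=\pi^*N_\GG$. Then $N_\GG$ is saturated and has the Betti numbers of $\UU$, and $f=\pi|_{\CC^n}$ gives the model.

If $\FF$ is Cohen--Macaulay, then $N_\GG$ has projective dimension at most one, so $\GG$ is free. The map $f$ is admissible by Proposition \ref{models}.
\end{proof}

This proves Theorem \ref{B}. If $q=1$ and $V_1,\dots,V_{m-1}$ is a basis of $T_\GG$, then the form $\Omega$ in \eqref{pattern} defines $\GG$, and $\omega=f^*\Omega$ up to a unit by Proposition \ref{models}. The map $f^*N_\GG\to\OO$ given by the coefficients of $\Omega$ restricts on $N_\FF$ to contraction with $f^*\Omega$, so its image is $J_2(\omega)$. This proves Theorem \ref{A}.

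\section{Projective foliations}

In this section we apply the graded case of Theorem \ref{main} to the cone over a foliation on $\PP^n$, and we show that the resulting split foliation is unique.

\subsection{Split models}

Let $S=\CC[x_0,\dots,x_n]$. We identify a foliation on $\PP^n$ with its cone, which is a graded foliation tangent to $R$. For positive integers $w=(w_1,\dots,w_m)$, a \emph{foliation on $\PP(w)$} will mean a graded foliation on $\CC^m$, with $\deg y_j=w_j$, that is tangent to the Euler field $E=\sum w_jy_j\,\partial/\partial y_j$. We impose no coprimality condition on the weights.

If $\Omega$ has degree $e$ and defines such a foliation $\GG$, then $i_vd\Omega=\theta(v)\Omega$ defines a linear form $\theta$ on $T_\GG$ with $\theta(E)=e$. So $E$ spans a direct summand of $T_\GG$, and the quotient gives the tangent sheaf on $\PP(w)$. Accordingly, we call $\GG$ \emph{split} if $T_\GG$ is free.

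We will use the following description of a free model. Consider an element $\beta=\varphi+M\zeta\in(\Lambda^1[y])^m$, whose coefficients now depend on $(x,y)$. It determines vector fields on $\CC^{n+1}\times\CC^m$,
\begin{equation}\label{frames}
D_i=\frac{\partial}{\partial x_i}+\sum_j\varphi_{ji}\frac{\partial}{\partial y_j},\qquad W_l=\sum_jM_{jl}\frac{\partial}{\partial y_j}.
\end{equation}
Given $c\in(\Lambda^2[y])^r$, let $Q$ be the odd derivation $d+\sum\beta_j\,\partial/\partial y_j+\sum c_l\,\partial/\partial\zeta_l$, where $d$ acts on $x$ only. On functions, $Qg=\sum D_i(g)\,dx_i+\sum W_l(g)\,\zeta_l$. So the coefficients of $Q\beta-Mc$ are the brackets of the fields \eqref{frames}. Therefore these fields span an involutive module if and only if
\begin{equation}\label{MC}
Q\beta=0\quad\text{for some }c .
\end{equation}

Let $(\GG,f)$ be a free model, and let $V$ be the matrix of a basis of $T_\GG$. The pull-back of $\GG$ by $(x,y)\mapsto f(x)+y$ is spanned by the fields attached to
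\begin{equation}\label{betamodel}
\beta=-df+V\big(f(x)+y\big)\,\zeta .
\end{equation}
If the model is minimal, then $\alpha=\beta|_{y=0}$ is as in Section \ref{sec-eq}, up to the sign of $\varphi$, which plays no role. With respect to the order in $y$, the lowest part of $Q$ is the operator $\delta$ of \eqref{koszul}.

\begin{teo}\label{proj}
For a foliation $\FF$ of any codimension on $\PP^n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\FF$ is Cohen--Macaulay and $\UU(\FF)$ is generated in negative degrees;
\item[(ii)] $\FF=f^*\GG$, where $\GG$ is a split foliation on some $\PP(w)$ and $f$ is an admissible map with $\deg f_j=w_j$.
\end{enumerate}
In that case, let $0\to\bigoplus_iS(-k_i)\to\bigoplus_jS(w_j)\to\UU(\FF)\to0$ be the minimal resolution. Then $\FF$ has a minimal free model $(\GG,f)$ with weights $w_j$, and $T_\GG$ has a basis of degrees $k_i$. The foliation $\GG$ of a minimal free model is unique up to graded isomorphism.
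\end{teo}

\begin{proof}
That (ii) implies (i) follows from Proposition \ref{models}, since $f^*N_\GG$ is generated by the classes of the $\partial/\partial y_j$.

Assume (i). Theorem \ref{main} gives a graded minimal free model with the stated degrees, and we only have to check that $E\in T_\GG$. Let $x$ be a general point, so that $\GG$ is regular at $f(x)$ and $f$ is transverse to it. Let $u$ be a local first integral of $\GG$ at $f(x)$. Since $\GG$ is graded, $E(u)$ is also a first integral. Moreover $E(u)\circ f=R(u\circ f)=0$. The image of $f$ meets all nearby leaves, so $E(u)=0$. Thus $E\in T_\GG$.

For uniqueness, let $(\GG,f)$ and $(\GG',f')$ be minimal free models. Let $\TT$ and $\TT'$ be the involutive modules given by \eqref{betamodel}. Along $y=0$, each is the kernel of a map $T\oplus S^m\to\UU(\FF)$, given by the natural map on $T$ and by a minimal system of generators. Two such systems differ by an invertible graded matrix $G(x)$. After applying $(x,y)\mapsto(x,G(x)y)$ to $\TT'$, the two modules agree along $y=0$. We may then choose bases of the form \eqref{frames} for which $\beta=\beta'$ along $y=0$.

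Suppose that $\beta-\beta'$ has order $k\geq1$ in $y$, with leading term $\sigma$. Subtracting the two equations \eqref{MC} gives
\[
\delta\sigma+M\,(c-c')=O(y^k).
\]
The matrix $M_0=M|_{y=0}$ is injective. So $c-c'$ has order at least $k-1$, and $\delta\sigma\in\im M_0$. By Lemma \ref{division}, $\sigma=\delta\psi+M_0\tau$ with $\psi\in S^m\otimes P_{k+1}$ and $\tau\in S^r\otimes P_k\otimes\Lambda^1$. We apply $(x,y)\mapsto(x,y+\psi)$ to $\TT'$ and change its basis by $\zeta\mapsto\zeta+\tau$. This adds $\sigma+O(y^{k+1})$ to $\beta'$, so it raises the order of $\beta-\beta'$.

All these changes can be taken homogeneous. Since the weights are positive, we reach $\beta=\beta'$ after finitely many steps. Restricting to $x=0$ gives a graded isomorphism between $\GG$ and $\GG'$.
\end{proof}

For $q=1$ we have $\UU(\FF)=J_2(\omega)(e)$, so $w_j=e-a_j$ and $k_i=b_i-e$. This proves Theorem \ref{C}. If $\FF$ is Cohen--Macaulay but some $a_j\geq e$, then Theorem \ref{A} still gives an analytic free model of the cone at its vertex.

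\subsection{Recognition from the Betti numbers}

\begin{cor}
Let $\omega$ satisfy the hypotheses of Theorem \ref{C}.
\begin{enumerate}
\item[(a)] If $m=2$, then $\omega$ is a constant multiple of $w_1f_1\,df_2-w_2f_2\,df_1$.
\item[(b)] If $m=3$, then $\omega$ is the pull-back of a foliation on a weighted projective plane.
\item[(c)] If $b_i=e$ for all $i$, then $\omega$ is the pull-back of the foliation defined by a Lie algebra of infinitesimal automorphisms of $\PP(w)$. In particular, a rational multiple of $\omega$ is closed.
\end{enumerate}
\end{cor}

\begin{proof}
Part (b) is immediate, and in (a) the module $T_\GG$ is spanned by $E$.

In (c) the fields $V_i$ have degree zero, so they span a Lie algebra $\mathfrak g$, equal to the degree zero part of $T_\GG$. It lies in the Lie algebra of the algebraic group of graded automorphisms of $\CC^m$. If $\mathfrak g$ is algebraic, then $\GG$ has a rational first integral by Rosenlicht's theorem. Otherwise the algebraic hull of $\mathfrak g$ contains a field $Y\notin\mathfrak g$, and $Y$ normalizes $\mathfrak g$. Then $\Omega/i_Y\Omega$ is closed. In both cases $\GG$ is defined by a closed rational form. Near a regular point of $\GG$ such a form is $g(u)\,du$, with $u$ a local first integral and $g$ meromorphic. As $f$ is generically transverse to $\GG$, the pull-back of this form is defined and nonzero.
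\end{proof}

\section{Deformations}\label{sec-def}

In this section we prove Theorem \ref{D}. Let $\Fol^q(w,e)$ be the scheme of $q$-forms $\Omega$ of degree $e$ on $\CC^m$, with zero set of codimension at least two, defined by the equations
\[
i_E\Omega=0,\qquad i_v\Omega\wedge\Omega=0,\qquad i_v\Omega\wedge d\Omega=0\qquad\big(v\in\textstyle\bigwedge^{q-1}\CC^m\big).
\]
We do not divide by scalars. For $\PP^n$ we write $\Fol^q(n,e)$. Let $\Map(w)$ be the vector space of maps $f=(f_1,\dots,f_m)$ with $f_j\in S$ of degree $w_j$. The equations are preserved by pull-back. So $\Phi(\Omega,f)=f^*\Omega$ defines a morphism from an open subscheme of $\Fol^q(w,e)\times\Map(w)$ to $\Fol^q(n,e)$.

Let $\mathcal C\subset\Fol^q(n,e)$ be the set of forms that satisfy the conditions of Theorem \ref{proj} and $\codim\Sing(d\omega)\geq3$. Below, $A$ and $A'$ are local Artinian $\CC$-algebras with residue field $\CC$.

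\subsection{Flatness of the module of unfoldings}

\begin{lemma}\label{flat}
Let $\omega$ define a Cohen--Macaulay foliation $\FF$ on a weighted projective space, with $\codim\Sing(d\omega)\geq3$, and let $U$ be the complement of $Z(\FF)$. Let $\omega_A$ be a deformation of $\omega$ over $A$, and let $N_A$ be the quotient of $T\otimes A$ by the kernel of $v\mapsto i_v\omega_A$. Then $N_A|_U$ and $\UU_A=H^0(U,N_A)$ are flat over $A$, and their formation commutes with base change. In particular $\UU_A\otimes_A\CC=\UU(\FF)$.
\end{lemma}

\begin{proof}
Write $R$ for the Euler field. Let $U_0=\{\omega\neq0\}$ and $U_1=\{d\omega\neq0\}$. Since $i_Rd\omega_A=e\,\omega_A$, we have $U_0\subset U_1$.

On $U_0$ the equations of the scheme say that $\omega_A$ is locally decomposable and that $d\omega_A=\theta\wedge\omega_A$ locally. So $d\omega_A$ satisfies the Pl\"ucker relations on $U_0$, hence everywhere. On $U_1$ its kernel $K_A$ is therefore a subbundle of corank $q+1$. Consider the map
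\[
K_A\oplus(\OO\otimes A)R\longrightarrow T\otimes A\qquad\text{on }U_1 .
\]
Its reduction to $\CC$ is injective. The cokernel of the reduction is the quotient of a vector bundle by a section that vanishes in codimension at least two, so it is torsion free and equals $N_\FF$. Hence the map is injective, and its image $T'$ is a flat deformation of $T_\FF$ on $U_1$. On $U_0$ it is the kernel of $\omega_A$.

On $U$ the module $N_\FF=\UU(\FF)$ has projective dimension at most one, so $T_\FF$ is locally free there. Let $X\subset U$ be an affine open set on which it is free. The complement of $U_1$ has codimension at least three, so $H^1(X\cap U_1,\OO)=0$. A basis of $T_\FF$ thus lifts to a basis of $T'$ on $X\cap U_1$, and its elements extend to vector fields on $X$. They span a submodule of $T\otimes A$ whose quotient is flat over $A$ and reduces to $N_\FF$. This quotient has no sections supported outside $U_0$. So the submodule is the kernel of $\omega_A$ on all of $X$. This proves the assertions about $N_A|_U$.

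Those about $\UU_A$ follow. Indeed $H^1(U,N_\FF)=0$ by \eqref{vanish}, so the functor $P\mapsto H^0(U,N_A\otimes_AP)$ is exact on finite $A$-modules.
\end{proof}

\subsection{The pull-back morphism}

\begin{teo}\label{smooth}
Let $\omega\in\mathcal C$, and write $\omega=f^*\Omega$ with $(\Omega,f)$ a minimal free model. Then $\Phi$ is smooth at $(\Omega,f)$.
\end{teo}

\begin{proof}
We first note that $\codim\Sing(d\Omega)\geq3$. A component of smaller codimension would be a cone. Its preimage under $f$ would be nonempty, of codimension at most two, and contained in $\Sing(d\omega)$. So Lemma \ref{flat} applies to $\Omega$ as well, with $U$ the whole space.

Let $A'\to A$ be a surjection whose kernel $\jj$ has dimension one. Let $(\Omega_A,f_A)$ be a deformation of $(\Omega,f)$, and let $\omega_{A'}$ be an $A'$-point of $\Fol^q(n,e)$ that lifts $\omega_A=f_A^*\Omega_A$. We must lift $(\Omega_A,f_A)$ to a pair over $A'$ that maps to $\omega_{A'}$. All choices below are homogeneous.

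\medskip
\noindent\emph{Step 1: initial data.}

By Lemma \ref{flat}, the kernel of $\Omega_A$ is free, with a basis $V_A$ that lifts a basis $V$ of $T_\GG$. The cokernel of $V_A\circ f_A$ is flat over $A$, because $V\circ f$ is injective. The map $df_A$ from $T\otimes A$ to this cokernel is onto over $U$. Its kernel is that of $\omega_A$, as one checks where $\omega\neq0$. By \eqref{vanish} and flatness, $\coker(V_A\circ f_A)=\UU_A$.

Formula \eqref{betamodel} gives a solution $(\beta_A,c_A)$ of \eqref{MC} over $A$. Since $\UU_{A'}$ is flat, the matrix $V_A\circ f_A$ lifts to a presentation $M'_0$ of $\UU_{A'}$. The map $df_A$ lifts to a map $\varphi'_0$ that induces the natural map $T\otimes A'\to\UU_{A'}$. Choose any lifts $\beta'=\varphi'+M'\zeta$ and $c'$ of $\beta_A$ and $c_A$ such that
\[
\beta'|_{y=0}=\alpha':=-\varphi'_0+M_0'\zeta .
\]
Let $Q'$ be the associated derivation. Then $\varepsilon=Q'\beta'$ has coefficients in $\jj$. We identify $\jj$ with $\CC$, and we write $\beta$, $M$, $Q$, $\alpha$ for the reductions to $\CC$.

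\medskip
\noindent\emph{Step 2: solving \eqref{MC} over $A'$.}

Let $\varepsilon_k$ be the term of lowest order $k$ in $y$ of $\varepsilon$. Add to $\beta'$ a term $\sigma$ of order $k+1$, and to $c'$ a term $\gamma$ of order $k$, both with coefficients in $\jj$. This changes $\varepsilon$ by $\delta\sigma+M_0\gamma+O(y^{k+1})$. So we can raise the order of $\varepsilon$ if the class of $\varepsilon_k$ in $\UU(\FF)\otimes P_k\otimes\Lambda^2$ lies in the image of $\delta$.

Suppose that $k=0$. Then $\varepsilon_0$ is congruent to $d\alpha'$ modulo $\im M'_0$ and the multiples of the $\alpha'_j$. The kernel of $\omega_{A'}$ is involutive. So, by \eqref{bracket}, $\varepsilon_0$ vanishes on $U$ in $\UU_{A'}\otimes\Lambda^2/(\alpha')$. This sheaf is flat over $A'$, so $\varepsilon_0$ also vanishes on $U$ in $\UU(\FF)\otimes\Lambda^2/(\alpha)$. Now Lemma \ref{division} applies.

Suppose that $k\geq1$. The derivation $Q'^2$ kills $x$ and $dx$, sends $y$ to $\varepsilon$, and sends $\zeta$ to $\kappa=Q'c'$. Applying it to $\beta'$ gives
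\[
Q'\varepsilon=\sum_j\varepsilon^j\wedge\frac{\partial\beta'}{\partial y_j}+M'\kappa ,
\]
where $\varepsilon^j$ are the entries of $\varepsilon$. Modulo $\jj$ this reads $M_A\kappa=0$. As $M_A$ is injective, $\kappa$ has coefficients in $\jj$. So we may read the identity over $\CC$, where it gives $\delta\varepsilon_k=M\kappa+O(y^k)$. As $M_0$ is injective, $\kappa$ has order at least $k-1$ and $\delta\varepsilon_k\in\im M_0$. Again Lemma \ref{division} applies.

By homogeneity the process ends, and we obtain $Q'\beta'=0$.

\medskip
\noindent\emph{Step 3: the lifted model.}

The fields \eqref{frames} attached to $\beta'$ now span an involutive module. Each $D_i$ has degree $-1$ and satisfies $D_i(x_i)=1$. We split off $D_n,\dots,D_0$ in turn, by the argument that precedes Theorem \ref{main}, which is valid over $A'$. This gives a graded retraction $\pi$ onto $\{x=0\}$ such that our module is the pull-back by $\pi$ of the module spanned by the fields $W_l|_{x=0}$. Over $A$ we have $\pi=f_A(x)+y$, and these fields form the basis $V_A$.

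Put $f_{A'}(x)=\pi(x,0)$. Let $\Omega_{A'}$ be the contraction of $dy_1\wedge\dots\wedge dy_m$ with the fields $W_l|_{x=0}$. It satisfies the Pl\"ucker and integrability equations. Where $\omega\neq0$, a vector $v$ lies in the kernel of $f_{A'}^*\Omega_{A'}$ if and only if $\varphi'_0(v)\in\im M'_0$, that is, if and only if $i_v\omega_{A'}=0$. So the two forms differ by a unit of degree zero defined outside codimension two, which is a constant. After rescaling, $f_{A'}^*\Omega_{A'}=\omega_{A'}$. For the same reason $\Omega_{A'}$ reduces to a constant multiple of $\Omega_A$, and pulling back by $f_A$ shows that this constant is $1$.

It remains to see that $i_E\Omega_{A'}=0$. The class of $E$ in the normal module of $\Omega_{A'}$ vanishes modulo $\jj$, so it is an element $s\in\jj\otimes N_\GG$. Since the $W_l$ are homogeneous, $s$ is constant along the leaves of $\GG$ for the Bott connection. Since $df_{A'}(R)=E\circ f_{A'}$ and $i_R\omega_{A'}=0$, we have $f^*s=0$ at general points. There $f$ is transverse to $\GG$, so $s=0$.
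\end{proof}

\begin{cor}\label{components}
The set $\mathcal C$ is open. For $\omega\in\mathcal C$, with minimal free model $(\Omega,f)$, the analytic germs of $\Fol^q(n,e)$ at $\omega$ and of $\Fol^q(w,e)$ at $\Omega$ are isomorphic up to smooth factors.

Let $X$ be an irreducible component of $\Fol^q(n,e)$ that meets $\mathcal C$. There are unique weights $w_1\leq\dots\leq w_m$ and a unique irreducible component $Y$ of $\Fol^q(w,e)$ such that $\Phi$ maps $Y\times\Map(w)$ dominantly to $X$ and the general pair is a minimal free model of its image.
\end{cor}

\begin{proof}
By Lemma \ref{flat}, in each degree the kernel of $v\mapsto i_v\Omega$ lifts to every Artinian deformation of $\Omega$. So this linear map has constant rank near $\Omega$, and the fields $V_i$ extend to all nearby forms $\Omega'$. The form obtained by contracting them with the volume form has the same degree and the same kernel as $\Omega'$. It is therefore a constant multiple of $\Omega'$, and $\Omega'$ is split. Admissibility and the condition on $d\omega$ bound the dimensions of cones, so they are open conditions. Since smooth morphisms are open, Theorems \ref{proj} and \ref{smooth} show that $\mathcal C$ is open. The statement about germs follows from smoothness.

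Among the points of $X\cap\mathcal C$ at which $\Fol^q(n,e)_{\mathrm{red}}$ is smooth, choose $\omega$ with $m$ as small as possible. By Theorem \ref{smooth}, its model $\Omega$ lies on a single component $Y$, and $Y\times\Map(w)$ dominates $X$. Nearby pairs are free models, and they are minimal by the choice of $m$.

Suppose that $(w',Y')$ has the same properties. A general point of $X$ then has a minimal free model on $Y$ and another on $Y'$, each lying on no other component. By Theorem \ref{proj}, $w=w'$ and the two forms differ by a graded automorphism and a scalar. These transformations form a connected group, which preserves each component. Hence $Y=Y'$.
\end{proof}

\section{The singular set and regularity}

In this last section $\omega$ has codimension one and satisfies the hypotheses of Theorem \ref{C}. We write $w_j=e-a_j$ and $k_i=b_i-e$. We number the basis of $T_\GG$ so that $V_1=E$ and $k_1=0$.

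Since $E\circ f=df(R)$, the module $J_2(\omega)/J(\omega)$, twisted by $e$, is the cokernel of the map
\begin{equation}\label{degen}
\big(df,\ V_2\circ f,\dots,V_{m-1}\circ f\big):\ S(1)^{n+1}\oplus\bigoplus_{i=2}^{m-1}S(-k_i)\longrightarrow\bigoplus_{j=1}^mS(w_j).
\end{equation}
The source has rank $n+m-1$ and the target has rank $m$. So every component of the support of the cokernel has codimension at most $n$.

\subsection{Counting isolated singularities}

\begin{teo}\label{count}
Suppose that the singular scheme of $\omega$ in $\PP^n$ is the disjoint union of its codimension two part and a finite scheme $\Sigma$. Then the length of $\Sigma$ is the coefficient of $H^n$ in
\[
(1-H)^{n+1}\ \frac{\prod_i(1+k_iH)}{\prod_j(1-w_jH)} .
\]
On $\PP^3$ the assumption is automatic.
\end{teo}

\begin{proof}
On $\PP^n$ the cokernel of \eqref{degen} is $\OO_\Sigma(e)$. By the invariance of Fitting ideals, $\Sigma$ is the degeneracy scheme of this map of vector bundles $\mathcal A\to\mathcal B$. It has the expected codimension $n$. By the Thom--Porteous formula \cite[\S14.4]{ful}, its length is $c_n(\mathcal A^*-\mathcal B^*)$, which is the stated coefficient. On $\PP^3$, the assumption says that $J(\omega)$ has no embedded prime of height three.
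\end{proof}

For the foliations of Example \ref{exlog} all $k_i$ vanish, and we recover the formula of \cite{csv}. On $\PP^3$ the weights $(1,4)$ and $(1,2,3)$ give $27$ and $22$, the values computed in \cite[\S5.2]{mol}.

\subsection{Regularity}

The form $\omega$ is \emph{regular} in the sense of \cite{caln} if every homogeneous 1-form $\eta$ of degree less than $e$ with $\omega\wedge d\eta+d\omega\wedge\eta=0$ is a Lie derivative of $\omega$. We use two facts from \cite[\S\S3 and 6]{mol}. First, $\omega$ is regular if and only if $I(\omega)/J(\omega)$ vanishes in all degrees less than $e$. Second, the isomorphism classes of first order unfoldings of $\omega$ form the component of degree $e$ of $I(\omega)/J(\omega)$.

\begin{teo}\label{regular}
Suppose that $\codim\Sing(d\omega)\geq3$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\omega$ is regular;
\item[(ii)] every first order unfolding of $\omega$ is trivial up to isomorphism;
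\item[(iii)] the tangent sheaf of $\omega$ splits.
\end{enumerate}
\end{teo}

\begin{proof}
By Lemma \ref{IJ2}, $I(\omega)=J_2(\omega)$. We show that each condition is equivalent to $I(\omega)=J(\omega)$.

For (i), this holds because $I(\omega)$ is generated in degrees less than $e$. For the same reason, (ii) implies that $I(\omega)/J(\omega)$ vanishes in all degrees at least $e$. Its support is then contained in the origin, which has codimension $n+1$. By the remark after \eqref{degen}, the module is zero. The converse is clear.

Finally, if $I(\omega)=J(\omega)$, then $N_\FF$ has projective dimension at most one, so $T_\FF$ is free. If $T_\FF$ is free, then $N_\FF$ is saturated by Lemma \ref{sat}, so $J(\omega)=J_2(\omega)$.
\end{proof}

\end{document}
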